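\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\S{\mathbb S}
\def\H{\mathcal H}
\def\J{\mathfrak J}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\Q{\mathcal Q}
\def\eps{\varepsilon}
\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Densities converging from below in mean]{Existence of isoperimetric sets and clusters with densities ``converging from below in mean''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isoperimetric problem in $\R^N$ with a l.s.c. density $f$ tending to $a>0$ at infinity. De~Philippis, Franzina and Pratelli proved existence for all volumes when $f\leq a$ outside a compact set. We show that it suffices to have $f\leq a$ on a sequence of balls with diverging radii, however sparse, and that minimal clusters of all volumes then exist as well. More generally, isoperimetric sets exist if, for some $p>3$, the spherical $L^p$ means of $f$ are at most $a$ on arbitrarily thick shells. A planar example shows that this is false for $p\leq 7/4$, in particular for the usual radial average.
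\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of minimizers of the weighted perimeter under volume constraints. Let $N\geq 2$. By a \emph{density} we mean a l.s.c. and locally integrable function $f:\R^N\to(0,+\infty)$. It assigns to a set $E$ of finite perimeter, with reduced boundary $\partial^*E$, the volume and the perimeter
\begin{align*}
|E|_f=\int_E f\,dx\,, && P_f(E)=\int_{\partial^*E} f\,d\H^{N-1}\,.
\end{align*}
An \emph{$m$-cluster} is a family $\E=(E_1,\dots,E_m)$ of disjoint sets of finite perimeter, called chambers. We put $\partial^*\E=\bigcup_i\partial^*E_i$ and
\begin{align*}
|\E|_f=\big(|E_1|_f,\dots,|E_m|_f\big)\,, && P_f(\E)=\int_{\partial^*\E} f\,d\H^{N-1}\,.
\end{align*}
For $V\in[0,\infty)^m$, a cluster attaining $\J(V)=\inf\{P_f(\E):\,|\E|_f=V\}$ is called \emph{minimal}, or an \emph{isoperimetric set} if $m=1$.

The obstacle to existence is that minimizing sequences may lose volume at infinity. Suppose that $f$ tends to a limit $a\in(0,\infty)$. Morgan and Pratelli~\cite{MP} introduced the strategy of replacing the lost volume by a distant set which is at least as efficient as a ball for the constant density $a$. They found such sets when $f$ approaches $a$ slowly, or satisfies a mean value inequality weaker than superharmonicity. De~Philippis, Franzina and Pratelli~\cite{DFP} then proved existence for all volumes whenever $f$ \emph{converges from below}, that is, $f\leq a$ outside a compact set. Pratelli and Saracco~\cite{PS} extended this theorem to different weights for volume and perimeter; for a single density their hypothesis is that of~\cite{DFP}.

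Less is known for clusters. Scattaglia~\cite{Sc} showed that limits of minimizing sequences are minimal for their own volumes and computed the cost of the lost volume, and Pratelli and Scattaglia~\cite{PSc} proved boundedness results. We are not aware of an analogue of the existence theorem of~\cite{DFP} for $m\geq 2$.

Some sign condition is needed, since existence may fail for densities which decrease to their limit or oscillate around it. We will see that the condition is needed only on a very small part of the space, and only in an averaged form.

\begin{definition}\label{def}
Let $p\geq 1$. A density $f$ is \emph{converging from below in $p$-mean} if it tends to some $a\in(0,\infty)$ at infinity, and for every $L>0$ there are $x_0\in\R^N$ and $r_0\geq 0$ such that
\begin{equation}\label{mean}
\fint_{\partial B_r(x_0)} f^p\,d\H^{N-1}\leq a^p\qquad\text{for a.e. } r\in(r_0,r_0+L)\,.
\end{equation}
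\end{definition}

Both $x_0$ and $r_0$ may depend on $L$. The condition becomes stronger as $p$ grows, and a density converging from below satisfies it for every $p$. Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be a density on $\R^N$.
\begin{itemize}
\item[(i)] If $f$ is converging from below in $p$-mean for some $p>3$, then there is an isoperimetric set of each volume.
\item[(ii)] If $f$ is converging from below in $p$-mean for every $p<\infty$, then there is a minimal $m$-cluster of volume $V$ for each $m$ and each $V\in[0,\infty)^m$.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor}
Let the density $f$ tend to $a\in(0,\infty)$ at infinity. Isoperimetric sets and minimal clusters of all volumes exist in each of the following cases:
\begin{itemize}
\item[(a)] the set $\{f\leq a\}$ contains balls of arbitrarily large radius;
\item[(b)] there is $\vartheta\in[0,1)$ such that $\int_{\partial B_r}(f-a)_+\leq\vartheta\int_{\partial B_r}(a-f)_+$ for all large $r$.
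\end{itemize}
\end{cor}

For instance, it is enough that $f\leq a$ on an arbitrarily thin open cone, and $f$ may even exceed $a$ on a set of asymptotic density one. One might expect Theorem~\ref{main} to hold with $p=1$, or with a fixed thickness $L$. Both statements are false.

\begin{theorem}\label{counter}
Each of the following properties is satisfied by some smooth density on $\R^2$ which tends to $1$ at infinity and has no isoperimetric set of volume $\pi$:
\begin{itemize}
\item[(i)] $\fint_{\partial B_r}f^{7/4}<1$ for all large $r$;
\item[(ii)] $f=1$ on all the strips $\{j\leq x_1\leq j+1/2\}$, $j\in\mathbb Z$.
\end{itemize}
\end{theorem}

After a dilation the strips in~(ii) have any prescribed width. By~(i), the critical exponent for sets in the plane lies in $[7/4,3]$. We do not determine it, nor do we know whether a single finite exponent works for all clusters.

Section~\ref{secgen} reduces existence to the construction of distant competitors, which is carried out in Section~\ref{secmain}. There we also prove a version for two densities, Theorem~\ref{double}, which contains the result of~\cite{PS} on convergence from below. Section~\ref{seccounter} contains the examples.

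\section{General results about minimal clusters}\label{secgen}

This section contains two facts about Euclidean clusters and an existence criterion. We omit the subscript $f$ when $f\equiv1$, and in that case we write $I(v)$ instead of $\J(v)$. By Almgren's theorem (\cite{Alm}, see~\cite[Theorem~29.1]{Mag}), $I(v)$ is attained by a bounded cluster for each $v\in[0,\infty)^m$. The function $I$ is homogeneous of degree $\frac{N-1}N$, and disjoint balls give $I(v)\leq C\|v\|^{\frac{N-1}N}$, where $\|v\|=\sum_i|v_i|$.

Let $\K=(K_1,\dots,K_n)$ be a bounded Euclidean minimal cluster whose chambers have positive volume. We write $K=\bigcup_iK_i$ and $\Sigma=\partial^*\K$, and $\nu$ for a unit normal to $\Sigma$. We call $\K$ \emph{normalized} if the essential infimum and supremum of the coordinate $z_1$ on $K$ are $-1$ and $1$. This can always be achieved by a translation and a dilation. The first lemma is a form of Almgren's volume-fixing variations, chosen so as not to move the two ends of the cluster.

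\begin{lemma}\label{deform}
Let $\K$ be normalized. There are $\lambda\in\R^n$ and smooth vector fields $X_1,\dots,X_n$, supported in a compact set $H\subseteq\{|z_1|<1\}$, such that the maps $\Phi_t={\rm Id}+\sum_jt_jX_j$ satisfy, for small $t\in\R^n$,
\begin{align}\label{expand}
|\Phi_tK_i|=|K_i|+t_i+O(|t|^2)\,, && P(\Phi_t\K)=P(\K)+\lambda\cdot t+O(|t|^2)\,.
\end{align}
Moreover, for every continuous $g:\R\to\R$ and every $s<1$,
\begin{gather}
\int_\Sigma g(z_1)\,d\H^{N-1}-\sum_i\lambda_i\int_{K_i}g(z_1)\,dz=\int_\Sigma g(z_1)\,\nu_1^2\,d\H^{N-1}\,,\label{station}\\
\int_{\Sigma\cap\{\pm z_1>s\}}\nu_1^2\,d\H^{N-1}>0\,.\label{caps}
\end{gather}
\end{lemma}

\begin{proof}
Consider the linear map $X\mapsto(\int_{K_i}\dive X)_i\in\R^n$ on smooth fields compactly supported in the slab $\{|z_1|<1\}$. If $c\in\R^n$ is orthogonal to its range, then $\sum_ic_i\chi_{K_i}$ is constant in the slab. The slab is unbounded, so the constant is zero and $c=0$. Thus the map is onto, and we can choose $X_j$ with $\int_{K_i}\dive X_j=\delta_{ij}$. The area formula gives~\eqref{expand} with $\lambda_j=\int_\Sigma\dive_\Sigma X_j$.

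Let $Y$ be a compactly supported $C^1$ field equal to $\big(\int_0^{z_1}g\big)e_1$ near $\overline K$. By the implicit function theorem, for small $\tau$ there is $t(\tau)$ such that $\Phi_{t(\tau)}+\tau Y$ preserves the volumes of the chambers, with $t(0)=0$ and $t_i'(0)=-\int_{K_i}g(z_1)$. Minimality gives $\int_\Sigma g(z_1)(1-\nu_1^2)+\lambda\cdot t'(0)=0$, which is~\eqref{station}.

If~\eqref{caps} failed, $\chi_K$ would be independent of $z_1$ in the half-space $\{\pm z_1>s\}$. Being bounded, $K$ would be negligible there, against the normalization.
\end{proof}

The second lemma says that a small cluster saves a definite fraction of its perimeter when it is placed across an interface of a large one.

\begin{lemma}\label{subadd}
The function $I$ is continuous on $[0,\infty)^m$. For every $v\neq0$ there is $c>0$ such that, for all sufficiently small $q\in[0,\infty)^m$,
\begin{equation}\label{strict}
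I(v+q)\leq I(v)+I(q)-c\|q\|^{\frac{N-1}N}\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\|v-v'\|\leq\eta^2$ with $0<\eta<1$. Let $v_i''=(1-\eta)v_i'$ if $v_i'\geq\eta$, and $v_i''=0$ otherwise. Discarding chambers and shrinking show that $I(v'')\leq I(v')$. Since $0\leq v_i-v_i''\leq\eta(2+v_i')$, adding distant balls gives $I(v)\leq I(v')+C\big(\eta(2+\|v'\|)\big)^{\frac{N-1}N}$. The roles of $v$ and $v'$ are symmetric, so $I$ is continuous.

To prove~\eqref{strict}, we may assume that the positive entries of $v$ are $v_1,\dots,v_n$ and that they are the volumes of a normalized cluster $\K$. Let $\Q$ be minimal with volume $q\neq0$, let $Q$ be the set of points of density one of $\bigcup_iQ_i$, and let $\rho=(2\|q\|)^{1/N}$. Constants below do not depend on $q$.

Divide $\R^N$ into cubes $U_k$ of side $\rho$. The relative isoperimetric inequality gives
\[
C\rho^{N-1}\geq P(Q)\geq c\sum_k|Q\cap U_k|^{\frac{N-1}N}\geq c\,|Q|\,\Big(\max_k|Q\cap U_k|\Big)^{-\frac1N}\,,
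\]
so one of the sets $Q'=Q\cap U_k$ has volume at least $c\rho^N$. By~\eqref{caps} we can fix a point $z_0\in\Sigma\setminus H$. For small $\rho$, the set $\Sigma'=\Sigma\cap B_\rho(z_0)$ does not meet $H$ and has area at least $c\rho^{N-1}$. The function $y\mapsto\H^{N-1}(\Sigma'\cap(y+Q'))$ has integral $|Q'|\,\H^{N-1}(\Sigma')$ and vanishes outside a ball of radius $C\rho$. Hence, after translating $\Q$,
\[
\H^{N-1}(\Sigma'\cap Q)\geq c\rho^{N-1}\,.
\]

By~\eqref{expand}, for small $\tau\in\R^n$ there is $t(\tau)$, continuous in $\tau$ and with $|t(\tau)|\leq C|\tau|$, such that $|\Phi_{t(\tau)}K_i|=v_i+\tau_i$. The continuous map $\tau\mapsto(|Q\cap\Phi_{t(\tau)}K_i|)_i$ sends $[0,\|q\|]^n$ into itself, so it has a fixed point by Brouwer's theorem. For the corresponding $t$, the cluster $\G$ with chambers $G_i=(\Phi_tK_i\setminus Q)\cup Q_i$, where $K_i=\emptyset$ for $i>n$, has volume $v+q$. Up to $\H^{N-1}$-null sets, $\partial^*\G\subseteq\partial^*\Q\cup(\Phi_t\Sigma\setminus Q)$. Since $\Sigma'\subseteq\Phi_t\Sigma$, we obtain
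\[
P(\G)\leq I(q)+I(v)+C\rho^N-c\rho^{N-1}\,,
\]
and~\eqref{strict} follows.
\end{proof}

We come to the existence criterion. For $m=1$ the argument is that of~\cite[Lemmas~2.1 and~2.3]{DFP}, where the idea for boundedness is credited to Morgan. For clusters, see also~\cite{Sc} and~\cite[Corollary~1.3]{PSc}. We give a direct proof because our densities need not be locally bounded.

\begin{lemma}\label{criterion}
Let the density $f$ tend to $1$ at infinity, and let $m\geq1$. Assume that for every $v\in[0,\infty)^m$ and $M>0$ there is a cluster $\F$, disjoint from $B_M$, with $|\F|_f=v$ and $P_f(\F)\leq I(v)$. Then minimal $m$-clusters exist for every volume.
\end{lemma}

\begin{proof}
Fix $V$. By assumption, every bounded cluster $\G$ with $|\G|_f\leq V$ (componentwise) satisfies
\begin{equation}\label{upper}
\J(V)\leq P_f(\G)+I(V-|\G|_f)\,.
\end{equation}
In particular $\J(V)<\infty$. Since $\inf f>0$, there is a minimizing sequence $\E^j$ converging in $L^1_{\rm loc}$ to a cluster $\E$, and $v=V-|\E|_f$ has nonnegative entries. We denote by $E^j$ and $E$ the unions of the chambers. We claim that
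\begin{equation}\label{lower}
P_f(\E)+I(v)\leq\J(V)\,.
\end{equation}
Given a small $\eta>0$, take $R>1/\eta$ such that $|f-1|<\eta$ outside $B_R$ and $|E\setminus B_R|_f<\eta$. As $f\in L^1_{\rm loc}$, weighted volumes converge on bounded sets. So for large $j$ the coarea formula provides $R_j\in(R,R+1)$ with $\int_{E^j\cap\partial B_{R_j}}f<\eta$ and
\[
P_f(\E^j)\geq P_f(\E^j;B_R)+P_f(\E^j\setminus B_{R_j})-\eta\,.
\]
The Euclidean volume of $\E^j\setminus B_{R_j}$ differs from $v$ by at most $C\eta$. By lower semicontinuity of the perimeter in $B_R$,
\[
\J(V)\geq P_f(\E;B_R)+(1-\eta)\inf_{\|v'-v\|\leq C\eta}I(v')-\eta\,,
\]
and~\eqref{lower} follows from the continuity of $I$.

If $v=0$, then $\E$ is minimal. If $v\neq0$, it is enough to show that $\E$ is bounded: by~\eqref{lower}, its union with a distant $\F$ of volume $v$ is then minimal. Let $q(\rho)=|\E\setminus B_\rho|_f$ and $\sigma(\rho)=\|q(\rho)\|$, and suppose that $\sigma$ never vanishes. For large $\rho$, \eqref{lower}, \eqref{upper} and~\eqref{strict} give
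\[
P_f(\E)\leq P_f(\E\cap B_\rho)+I(v+q)-I(v)\leq P_f(\E\cap B_\rho)+I(q)-c\,\sigma^{\frac{N-1}N}\,.
\]
For a.e. $\rho$ we have $P_f(\E\cap B_\rho)+P_f(\E\setminus B_\rho)=P_f(\E)-2\sigma'$. As $\rho\to\infty$, the Euclidean volume of $\E\setminus B_\rho$ is $q+o(\sigma)$, so the continuity and homogeneity of $I$ give $P_f(\E\setminus B_\rho)\geq I(q)-o(\sigma^{\frac{N-1}N})$. Altogether, $-2\sigma'\geq\frac c2\,\sigma^{\frac{N-1}N}$ for a.e. large $\rho$. Then the positive, locally absolutely continuous function $\sigma^{1/N}$ decreases at least linearly, which is absurd.
\end{proof}

\section{Proof of the main result}\label{secmain}

By Lemma~\ref{criterion}, we have to find distant competitors of exactly prescribed volume which are no worse than the Euclidean minimizers. We place a Euclidean minimizer at every point of a shell, correct its volume, and show that a weighted average of the resulting perimeters is small enough.

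Two ideas come from~\cite{DFP}: averaging over rotations, and treating the volume correction by a change of variables, so that no derivative of $f$ appears. What we add is a compactly supported weight for which the first order term has the right sign, together with an estimate of all the remaining terms by the square of $f-1$. The first makes the argument local, and the second allows $f-1$ to change sign.

For $R\geq L$ let $\A(R,L)=\{R-L<|x|<R+L\}$. We call this shell \emph{$(p,\eps)$-good} for $f$ if $|f-1|\leq\eps$ on it and $\fint_{\partial B_r}f^p\leq1$ for a.e. $r\in(R-L,R+L)$.

\begin{prop}\label{ball}
For every $p>3$ there are $L,R_0,\eps>0$, depending only on $N$ and $p$, such that every $(p,\eps)$-good shell $\A(R,L)$ with $R\geq R_0$ contains a ball $B$ with $|B|_f=\omega_N$ and $P_f(B)\leq N\omega_N$.
\end{prop}

\begin{prop}\label{cluster}
For every normalized cluster $\K$ there are $p>1$ and $L,R_0,\eps>0$, depending only on $\K$, such that every $(p,\eps)$-good shell $\A(R,L)$ with $R\geq R_0$ contains a cluster $\F$ with $|\F|_f=|\K|$ and $P_f(\F)\leq P(\K)$.
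\end{prop}

Here $\omega_N$ is the Euclidean volume of the unit ball. We first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Dividing $f$ by $a$, we assume $a=1$, and we check the hypothesis of Lemma~\ref{criterion} for given $v\neq0$ and $M$. Definition~\ref{def} is invariant under dilations. So we may assume that $v=\omega_N$ in case~(i), and that the positive entries of $v$ are the volumes of a normalized cluster in case~(ii). Take $p,L,R_0,\eps$ as in the corresponding proposition, and enlarge $M$ so that $|f-1|\leq\eps$ outside $B_M$.

For any $x_0$, the radii $r$ for which $\partial B_r(x_0)$ meets $B_M$ form an interval of length at most $2M$. Hence a sufficiently thick shell as in~\eqref{mean} contains a concentric shell $x_0+\A(R,L)$, with $R\geq R_0$, which avoids $B_M$. It remains to apply the proposition to $f(x_0+\cdot)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
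In case~(a), condition~\eqref{mean} holds for every $p$ with $r_0=0$. In case~(b), the function $u=f/a-1$ satisfies $\fint_{\partial B_r}u\leq-\frac{1-\vartheta}{1+\vartheta}\fint_{\partial B_r}|u|$ for large $r$. Since $(1+u)^p=1+pu+o(|u|)$ at infinity, \eqref{mean} holds for every $p$ with $x_0=0$ and $r_0$ large.
\end{proof}

In the proofs of both propositions we set $u=f-1$ on the good shell and $u=0$ elsewhere. By Taylor's formula, for $\eps\leq1/2$,
\begin{equation}\label{taylor}
\fint_{\partial B_r}u\leq-\Big(\frac{p-1}2-C_p\,\eps\Big)\fint_{\partial B_r}u^2\qquad\text{for a.e. }r>0\,.
\end{equation}
The main estimates will be proved for arbitrary smooth functions bounded by $\eps$, and then applied to the mollifications $u_j$ of $u$. These converge to $u$ in $L^1\cap L^2$ and, as $f$ is l.s.c.,
\begin{equation}\label{lsc}
\liminf_{j\to\infty}u_j(y_j)\geq u(y)\qquad\text{whenever }y_j\to y\in\A(R,L)\,.
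\end{equation}

\subsection{Proof of Proposition~\ref{ball}}

Here the volume is corrected by changing the radius, and the quadratic terms can be computed exactly.

\begin{proof}[Proof of Proposition~\ref{ball}]
Fix $b\in(0,1/2]$ with $(p-1)(1-2b^2)>2$, and set
\begin{align*}
\ell=\frac\pi{2b}\,, && L=\ell+2\,, && R_0=\ell+\frac{N-1}b\,.
\end{align*}
The constants $C$, and those implicit in $O(\cdot)$, depend only on $N$, while $\eps$ is small depending on $N$, $b$ and $p$. We write $\S=\S^{N-1}$, and $\iint$ for the integral over $(x,\nu)\in\R^N\times\S$.

\step{I}{The weight.}
Let $\Omega=\A(R,\ell)$ and $w(x)=\cos^2\big(b(|x|-R)\big)\chi_\Omega(x)$. Both $\sqrt w$ and $\nabla w$ are $1$-Lipschitz, and $|\nabla w|\leq\sqrt w$. On $\Omega$ we have $(N-1)/|x|\leq b$, so $\Delta w\geq2b^2(1-2w)-b^2$ there. That is,
\begin{equation}\label{lapl}
\Delta w+4b^2w\geq b^2\chi_\Omega\qquad\text{a.e. in }\R^N\,.
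\end{equation}
Define the nonnegative radial functions
\begin{align*}
S(y)=\int_\S w(y+\nu)\,d\nu\,, && T(y)=\int_{B_1}w(y+z)\,dz\,.
\end{align*}
Green's formula and~\eqref{lapl} give
\[
S(y)-NT(y)=\frac12\int_{B_1}(1-|z|^2)\,\Delta w(y+z)\,dz\geq-2b^2\,T(y)\,.
\]
We obtain the following inequalities, which play the role of~\cite[Proposition~3.2]{DFP}:
\begin{align}\label{ST}
T\leq\frac S{N-2b^2}\,, && S-(N-1)T\geq\frac{1-2b^2}N\,S\,.
\end{align}

\step{II}{The balls of volume $\omega_N$.}
In Steps~II--IV, $u$ is any smooth function on $\R^N$ with $|u|\leq\eps$, and $f=1+u$. Define $r(x)=1+t(x)$ by $|B_{r(x)}(x)|_f=\omega_N$. Then $t$ is smooth and $|t|\leq C\eps$. For a function $g$ on $\R^N$ we write $\tilde g(x,\nu)=g(x+r(x)\nu)$, and we set
\begin{align*}
\alpha(x)=N\omega_N+\int_\S\tilde u\,d\nu\,, && \Pi(x)=P_f\big(B_{r(x)}(x)\big)=r^{N-1}\alpha\,.
\end{align*}
Differentiating the volume constraint gives
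\begin{equation}\label{gradt}
\int_\S\tilde u\,\nu\,d\nu=-\alpha\nabla t\,,
\end{equation}
so $|\nabla t|\leq C\eps$. For each $\nu$, the map $x\mapsto x+t(x)\nu$ is therefore a diffeomorphism of $\R^N$ with Jacobian $J=1+\nu\cdot\nabla t$. Consequently, for bounded continuous $g$,
\begin{equation}\label{cov}
\int gS=\iint g(x+\nu)\,w(x)=\iint\tilde g\,J\,w(x+t\nu)\,.
\end{equation}
The errors will be measured by
\begin{align*}
D_0=\int_\Omega t^2\,, && D_1=\int w\,|\nabla t|^2\,.
\end{align*}
We record three estimates. First, let $\Omega'=\{x:{\rm dist}(x,\Omega)\leq|t(x)|\}$. For $x\in\Omega'\setminus\Omega$, let $x^*\in\overline\Omega$ be the reflection of $x$, along its ray from the origin, across the nearest component of $\partial\Omega$. Then $|x-x^*|\leq2|t(x)|$, and $|\nabla t|\leq C\eps$ implies $|t(x)|\leq2|t(x^*)|$. Since $R-\ell\geq2$, the Jacobian of the reflection is bounded away from zero. Thus
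\begin{equation}\label{reflect}
\int_{\Omega'}t^2\leq CD_0\,.
\end{equation}
Second, since $\sqrt w$ is $1$-Lipschitz, $w(x)\leq(1+\eps)w(x+t\nu)+2\eps^{-1}t^2\chi_\Omega(x)$. By~\eqref{cov},
\begin{equation}\label{square}
\iint w\,\tilde g^2\leq(1+C\eps)\int g^2S+C\eps D_0\qquad\text{whenever }|g|\leq2\eps\,.
\end{equation}
Third, $\int_\S(\nu\cdot e)^2d\nu=\omega_N$ for unit vectors $e$, so~\eqref{gradt} and the Cauchy--Schwarz inequality give $\alpha^2|\nabla t|^2\leq\omega_N\int_\S\tilde u^2d\nu$. With~\eqref{square}, this yields
\begin{equation}\label{D1}
N\omega_ND_1\leq\frac{1+C\eps}N\int u^2S+C\eps D_0\,.
\end{equation}

\step{III}{An exact identity.}
The volume constraint at the center $z$ reads
\[
-\int_{B_1(z)}u=\omega_N\big(r(z)^N-1\big)+\int_\S\int_0^\infty\big(\chi_{\{\rho<r(z)\}}-\chi_{\{\rho<1\}}\big)\,u(z+\rho\nu)\,\rho^{N-1}\,d\rho\,d\nu\,.
\]
We multiply by $w(z)$ and integrate. In the last term, for fixed $\nu$ and $\rho$, we pass from $z$ to the variable $x$ defined by $z+\rho\nu=x+r(x)\nu$, so that $dz=J\,dx$. Since $|r(z)-r(x)|\leq C\eps|r(x)-\rho|$, the conditions $\rho<r(z)$ and $\rho<r(x)$ are equivalent. Hence
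\[
-\int uT=\omega_N\int w\,(r^N-1)+\iint\tilde u\,J\int_1^rw\big(x+(r-\rho)\nu\big)\rho^{N-1}\,d\rho\,.
\]
Let $\kappa=1+\frac{N-1}N(r^N-1)$. Combining the last formula with~\eqref{cov}, we find
\begin{equation}\label{exact}
\int u\big(S-(N-1)T\big)=N\omega_N\int w\,(\kappa-1)+\iint\tilde u\,J\,G\,,
\end{equation}
where
\[
G(x,\nu)=w(x+t\nu)+(N-1)\int_1^rw\big(x+(r-\rho)\nu\big)\rho^{N-1}\,d\rho\,.
\]

\step{IV}{The average of the perimeters.}
Since $w$ and $\nabla w$ are Lipschitz and vanish outside $\Omega$,
\[
G=\kappa\,w(x)+t\,\nu\cdot\nabla w(x)+O\big(t^2\chi_{\Omega'}\big)\,.
\]
By~\eqref{gradt},
\begin{align*}
\int_\S\tilde uJ\,d\nu=\alpha-N\omega_N-\alpha|\nabla t|^2\,, && \int_\S\tilde uJ\,\nu\,d\nu=-N\omega_N\nabla t+O(\eps|\nabla t|)\,.
\end{align*}
We insert these formulas in~\eqref{exact}. Using~\eqref{reflect} and $|t||\nabla t||\nabla w|\leq t^2\chi_\Omega+w|\nabla t|^2$, we get
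\[
\int u\big(S-(N-1)T\big)=\int w\,(\kappa\alpha-N\omega_N)-N\omega_ND_1-N\omega_N\int t\,\nabla t\cdot\nabla w+O\big(\eps(D_0+D_1)\big)\,.
\]
Now $\kappa=r^{N-1}+\frac{N-1}2t^2+O(|t|^3)$, so that $\kappa\alpha=\Pi+N\omega_N\frac{N-1}2t^2+O(\eps t^2)$. Moreover, $-\int t\,\nabla t\cdot\nabla w=\frac12\int t^2\Delta w$. The right-hand side is therefore
\[
\int w\,(\Pi-N\omega_N)-N\omega_ND_1+\frac{N\omega_N}2\int t^2\big(\Delta w+(N-1)w\big)+O\big(\eps(D_0+D_1)\big)\,.
\]
As $4b^2\leq N-1$, the last integral is at least $b^2D_0$ by~\eqref{lapl}. Recalling~\eqref{D1}, we arrive at
\begin{equation}\label{key}
\begin{split}
\int w\,(\Pi-N\omega_N)&+\Big(\frac{N\omega_Nb^2}2-C\eps\Big)D_0\\
&\leq\int u\big(S-(N-1)T\big)+\frac{1+C\eps}N\int u^2S=:\mathcal R(u)\,.
\end{split}
\end{equation}
For small $\eps$ the coefficient of $D_0$ is positive.

\step{V}{Conclusion.}
We return to the given density. Applying~\eqref{key} to $u_j$, we find balls $B^j$, centered in $\Omega$ and with radii in $[1/2,3/2]$, such that
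\begin{align*}
|B^j|_{1+u_j}=\omega_N\,, && \big(P_{1+u_j}(B^j)-N\omega_N\big)\int w\leq\mathcal R(u_j)\,.
\end{align*}
A subsequence converges to a ball $B$ compactly contained in $\A(R,L)$, with $|B|_f=\omega_N$. By~\eqref{lsc} and Fatou's lemma, $(P_f(B)-N\omega_N)\int w\leq\mathcal R(u)$. Since $S$ and $T$ are radial, \eqref{taylor} and~\eqref{ST} give
\[
\mathcal R(u)\leq\frac1N\bigg(1+C\eps-(1-2b^2)\Big(\frac{p-1}2-C_p\,\eps\Big)\bigg)\int u^2S\,.
\]
By the choice of $b$, this is nonpositive for small $\eps$.
\end{proof}

\subsection{Proof of Proposition~\ref{cluster}}

The shape of $\K$ is unknown in general, so Green's formula is replaced by the stationarity identity~\eqref{station}.

\begin{proof}[Proof of Proposition~\ref{cluster}]
We use the notation of Lemma~\ref{deform}. All constants depend only on $\K$ and on the fields $X_j$. Fix $\delta\in(0,1/2)$ such that $|\lambda|\delta\leq1/2$ and $H\subseteq\{|z_1|\leq1-2\delta\}$. Consider the measures
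\begin{align*}
\mu=\H^{N-1}|_\Sigma-\sum_i\lambda_i\chi_{K_i}\,dz\,, && \bar\mu=\H^{N-1}|_\Sigma+\chi_K\,dz\,.
\end{align*}
Writing $x=(x_1,x')$, this time we take $w(x)=(2-|x_1|-|x'|)_+$ and $\Omega=\{w>0\}$, and we set
\begin{gather*}
F(y)=\int w(y-z)\,d\mu(z)\,,\qquad S(y)=\int_\Sigma w(y-z)\,d\H^{N-1}(z)\,,\\
Z(y)=\int_K\chi_\Omega(y-z)\,dz\,,\qquad U=\Omega+H+B_\delta\,,\qquad W=S+Z+\chi_U\,.
\end{gather*}
The function $F$ is continuous, $W$ is bounded, and $U\subseteq\{|y_1|<3-\delta\}$. Fix $L$ so that $\Omega+(K\cup H)+B_1$ is compactly contained in $B_L$. Then $F$ and $W$ vanish outside $B_L$.

\step{I}{The function $F$ dominates $W$ on large spheres.}
Let $\Gamma_s=\partial B_{R+s}(-Re_1)$. We claim that there are $R_0\geq L$ and $C_1$ such that
\begin{equation}\label{dominate}
\int_{\Gamma_s}W\leq C_1\int_{\Gamma_s}F\qquad\text{for all }R\geq R_0\,,\ |s|<L\,.
\end{equation}
Suppose first that $y_1\geq3-\delta$. For a.e. $z\in K$ we have $w(y-z)\leq\delta\chi_\Omega(y-z)$ and $\partial_{z_1}[w(y-z)]=\chi_\Omega(y-z)$. The divergence theorem on $K$ gives $Z(y)\leq S(y)$, and then
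\[
F(y)\geq S(y)-|\lambda|\delta Z(y)\geq\frac{S(y)}2\geq\frac{W(y)}4\,.
\]
The same holds for $y_1\leq-3+\delta$. If $R$ is large and $|s|\geq3-\delta/2$, then $\Gamma_s\cap B_L\subseteq\{|y_1|\geq3-\delta\}$, and~\eqref{dominate} follows for these $s$.

For the remaining $s$, let $g(\tau)=\int w(\tau,x')\,dx'$, which is positive for $|\tau|<2$. By~\eqref{station},
\[
\int_{\{y_1=s\}}F=\int_\Sigma g(s-z_1)\,\nu_1^2\,d\H^{N-1}\,.
\]
For $0\leq s<3$ we have $g(s-z_1)>0$ on $\Sigma\cap\{z_1>s-2\}$, so this quantity is positive by~\eqref{caps}; the case $-3<s\leq0$ is symmetric. By continuity, it has a positive minimum on $\{|s|\leq3-\delta/2\}$. As $R\to\infty$, the integrals $\int_{\Gamma_s}F$ converge to $\int_{\{y_1=s\}}F$ uniformly in $s$, while the integrals $\int_{\Gamma_s}W$ remain bounded. This proves~\eqref{dominate}.

\step{II}{The clusters of volume $|\K|$.}
In Steps~II and~III, $u$ is any smooth function on $\R^N$ with $|u|\leq\eps$, and $f=1+u$. Let $\mathcal V(x,t)=|x+\Phi_t\K|_f$. The derivatives of $\int_{x+\Phi_tK_i}u$ in $x$ and $t$ are boundary integrals of $u$ times a bounded normal velocity. Hence
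\begin{align*}
\partial_t\mathcal V={\rm Id}+O(|t|+\eps)\,, && |\partial_x\mathcal V|\leq C\int_\Sigma|u(x+\Phi_tz)|\,d\H^{N-1}(z)\,.
\end{align*}
Also, $\big|\mathcal V(x,0)-|\K|\big|\leq\int_K|u(x+z)|\,dz$. For small $\eps$, the map $t\mapsto t-\mathcal V(x,t)+|\K|$ is thus a $\frac12$-contraction of a fixed small ball about $0$. Its fixed point $t(x)$ is smooth in $x$, and $\K_x=x+\Phi_{t(x)}\K$ satisfies $|\K_x|_f=|\K|$. With $\tilde u(x,z)=u(x+\Phi_{t(x)}z)$, we have
\begin{align}\label{tbounds}
|t(x)|^2\leq C\int_Ku(x+z)^2\,dz\,, && |\nabla t(x)|^2\leq C\int_\Sigma\tilde u(x,z)^2\,d\H^{N-1}(z)\,.
\end{align}
In particular $|t|+|\nabla t|\leq C\eps$. The volume and area Jacobians of $\Phi_t$ are $1+O(|t|\chi_H)$. Setting $e(x)=|t(x)|^2+\int_H\tilde u^2\,d\bar\mu(z)$, we deduce from~\eqref{expand} that
\begin{align*}
t_i+\int_{K_i}\tilde u\,dz=O(e)\,, && P_f(\K_x)-P(\K)=\lambda\cdot t+\int_\Sigma\tilde u\,d\H^{N-1}+O(e)\,.
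\end{align*}
Therefore
\begin{equation}\label{first}
P_f(\K_x)-P(\K)=\int\tilde u(x,z)\,d\mu(z)+O\big(e(x)\big)\,.
\end{equation}

\step{III}{The average of the perimeters.}
We claim that, with $C_2$ independent of the small number $\eps$,
\begin{equation}\label{keycl}
\int w(x)\big(P_f(\K_x)-P(\K)\big)\,dx\leq\int uF+C_2\int u^2W\,.
\end{equation}
If $z\notin H$, then $\tilde u(x,z)=u(x+z)$. Fix instead $z\in H$, and let $\Psi(x)=x+\sum_jt_j(x)X_j(z)$, so that $\tilde u(x,z)=u(\Psi(x)+z)$. The map $\Psi$ is a diffeomorphism of $\R^N$ with Jacobian $J=1+O(|\nabla t|)$, and $|\Psi(x)-x|\leq C|t(x)|<\delta$. As $|\nabla t|\leq C\eps$, we have $|t(x)|\leq2|t(\Psi(x))|$. Let $\Omega_z=\Omega\cup\Psi^{-1}(\Omega)$, and note that $\Psi(\Omega_z)+z\subseteq U$. Changing variables and using~\eqref{tbounds}, we get
\begin{align}\label{errors}
\int_{\Omega_z}|t|^2\leq C\int_\Omega|t|^2\leq C\int u^2Z\,, && \int_{\Omega_z}\tilde u(x,z)^2\,dx\leq C\int_Uu^2\,.
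\end{align}
Splitting $\Sigma$ into $\Sigma\setminus H$ and $\Sigma\cap H$ in~\eqref{tbounds}, we also obtain
\begin{equation}\label{errors2}
\int w\,|\nabla t|^2+\int w\,e\leq C\int u^2W\,.
\end{equation}
Finally, $|w-(w\circ\Psi)J|\leq C\big(w|\nabla t|+|t|\big)\chi_{\Omega_z}$. So, by~\eqref{errors} and~\eqref{errors2},
\[
\bigg|\int w(x)\big(\tilde u(x,z)-u(x+z)\big)\,dx\bigg|=\bigg|\int\tilde u\,\big(w-(w\circ\Psi)J\big)\,dx\bigg|\leq C\int u^2W\,,
\]
uniformly in $z\in H$. Since $\int\!\int w(x)u(x+z)\,dx\,d\mu(z)=\int uF$, integrating~\eqref{first} against $w$ proves~\eqref{keycl}.

\step{IV}{Conclusion.}
Let $p=3+2C_1C_2$, and take $\eps$ so small that the previous steps apply and $C_p\,\eps\leq1$. We return to the given density. For $\Theta\in SO(N)$, let $u^\Theta(y)=u\big(\Theta(Re_1+y)\big)$. Averaging with respect to the Haar measure and using~\eqref{dominate} and~\eqref{taylor}, we find
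\[
\begin{split}
\fint_{SO(N)}\bigg(\int u^\Theta F&+C_2\int(u^\Theta)^2W\bigg)d\Theta\\
&\leq\int_{-L}^L\bigg(\fint_{\partial B_{R+s}}\big(u+C_1C_2u^2\big)\bigg)\bigg(\int_{\Gamma_s}F\bigg)ds\leq0\,.
\end{split}
\]
Choose $\Theta$ for which the first integrand is nonpositive, and apply~\eqref{keycl} to $u_j^\Theta$. We get $x^j\in\Omega$ and $t^j=O(\eps)$ such that $x^j+\Phi_{t^j}\K$ has volume $|\K|$ and perimeter at most $P(\K)+o(1)$ for the density $1+u_j^\Theta$. Along a subsequence, $(x^j,t^j)\to(x,t)$. The cluster $\F=\Theta(Re_1+x+\Phi_t\K)$ is compactly contained in $\A(R,L)$, and $|\F|_f=|\K|$. The area formula, \eqref{lsc} and Fatou's lemma on $\Sigma$ give $P_f(\F)\leq P(\K)$.
\end{proof}

\subsection{The case of two densities}

Let $h:\R^N\times\S^{N-1}\to(0,\infty)$ be l.s.c. and locally integrable. Following~\cite{PS}, we now minimize $P_h(E)=\int_{\partial^*E}h(x,\nu_E)\,d\H^{N-1}$ with $|E|_f$ prescribed.

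\begin{theorem}\label{double}
For every $\theta>\frac{N-1}N$ there is $\Lambda=\Lambda(N,\theta)$ with the following property. Let $f$ and $h$ tend to $1$ at infinity, uniformly in $\nu$, and set $u=f-1$ and $k=\sup_\nu h(\cdot,\nu)-1$. Suppose that for every $L>0$ there are $x_0\in\R^N$ and $r_0\geq0$ such that, for a.e. $r\in(r_0,r_0+L)$,
\begin{equation}\label{doublehyp}
\fint_{\partial B_r(x_0)}\big(k+\Lambda(u^2+k^2)\big)\leq\min\bigg\{0,\ \theta\fint_{\partial B_r(x_0)}u\bigg\}\,.
\end{equation}
Then there is an isoperimetric set of each volume.
\end{theorem}

The first case of~\cite[Theorem~A]{PS} assumes that, outside a compact set, $u,k\leq0$ and $|u|\leq c|k|$ for some $c<\frac N{N-1}$. This implies~\eqref{doublehyp} on all distant spheres when $c\,\theta<1$, so that assumption is needed only on arbitrarily large balls. The second case of that theorem, on convergence from above, is not treated here.

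\begin{proof}
By~\cite[Lemmas~2.2 and~2.3]{PS}, if a minimizing sequence of volume $V$ converges locally to a set $E$ with $|E|_f<V$, then $E$ is bounded and the infimum equals $P_h(E)+I(V-|E|_f)$. As in the proof of Theorem~\ref{main}, it is thus enough to find a ball with $|B|_f=\omega_N$ and $P_h(B)\leq N\omega_N$ in a shell $\A(R,L)$ on which $|u|,|k|\leq\eps$ and~\eqref{doublehyp} holds.

We follow the proof of Proposition~\ref{ball}, choosing $b\in(0,1/2]$ with $\frac{N-1}{N-2b^2}\leq\theta$. Assume first that $u$ and $k$ are smooth and bounded by $\eps$ on $\R^N$, and let $g=k-u$. Then $\Pi_k(x):=P_{1+k}(B_{r(x)}(x))=\Pi+r^{N-1}\int_\S\tilde g\,d\nu$. We have
\[
\big|w\,r^{N-1}-J\,w(x+t\nu)\big|\leq C\big(w|\nabla t|+\sqrt w\,|t|+t^2\chi_{\Omega'}\big)\,.
\]
Hence~\eqref{cov}, \eqref{reflect} and Young's inequality give
\[
\int w\,(\Pi_k-\Pi)\leq\int gS+D_1+\Big(\frac{N\omega_Nb^2}4+C\eps\Big)D_0+\frac C{b^2}\iint w\,\tilde g^2\,.
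\]
We add~\eqref{key} and use~\eqref{square} and~\eqref{D1}. For small $\eps$ the terms containing $D_0$ are absorbed, and for some $\Lambda=\Lambda(N,b)$ we obtain
\[
\int w\,(\Pi_k-N\omega_N)\leq\int\big(k+\Lambda(u^2+k^2)\big)S-(N-1)\int uT\,.
\]
The functions $S$ and $T$ are radial, and $0\leq(N-1)T\leq\theta S$ by~\eqref{ST}. So the right-hand side is nonpositive when~\eqref{doublehyp} holds on the shell. Since $k$ is l.s.c., the mollification argument of Step~V provides the required ball.
\end{proof}

\section{Examples of non-existence}\label{seccounter}

In this section $N=2$. For the unit disc, the measure $\mu$ of the previous section is
\[
\mu(u)=\int_{\partial B_1}u\,d\H^1-\int_{B_1}u\,dz\,.
\]
For the first example we use a plane wave all of whose translates are annihilated by $\mu$, as in the classical counterexample to the Pompeiu property for the disc. The sign of the isoperimetric deficit is then decided at second order. Both examples have the form
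\begin{align}\label{form}
f(x)=1+\eta(x)\,g_1(x_1)+\eta(x)^2g_2(x_1)\,, && \eta(x)=\big(M^2+|x|^2\big)^{-1/10}\,,
\end{align}
where $g_1,g_2$ are smooth and periodic and $M$ is large. Constants below depend only on $g_1$ and $g_2$.

\begin{lemma}\label{second}
Let $f$ be as in~\eqref{form} with $M$ large, and suppose that there is an isoperimetric set of volume $\pi$. Then there are $s\in\R$, $\eps\in(0,M^{-1/5}]$ and a function $\varphi$ on $\S^1$ with $\|\varphi\|_{C^1}\leq C$ such that, setting $u_i(z)=g_i(s+z_1)$,
\begin{gather}
\int_{\S^1}\varphi=-\int_{B_1}u_1+O(\eps)\,,\label{constraint}\\
\mu(u_1)+\eps\bigg(\mu(u_2)+\int_{\S^1}\Big(\frac{\varphi'^2-\varphi^2}2+\varphi\,\partial_ru_1\Big)\bigg)\leq C\eps^2\,.\label{secondorder}
\end{gather}
\end{lemma}

\begin{proof}
Let $E$ be isoperimetric with $|E|_f=\pi$. Discs going to infinity show that $P_f(E)\leq2\pi$. For a smooth density in the plane, the boundary of an isoperimetric set is a smooth embedded curve, possibly disconnected, whose curvature is $\lambda-\partial_\nu\log f$ for a constant $\lambda$; see~\cite{Mor} and~\cite[Section~2]{MP}.

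Let $\eps_0=M^{-1/5}=\max\eta$. The length of $\partial E$ is at most $2\pi+O(\eps_0)$, so its components are Jordan curves. Each has total curvature $\pm2\pi$, hence its length multiplied by $|\lambda|$ is $2\pi+O(\eps_0)$. So there are finitely many components, say $n$, each of length at most $(2\pi+O(\eps_0))/n$. The Euclidean isoperimetric inequality gives $|E|\leq(\pi+O(\eps_0))/n$, and thus $n=1$.

Let $\eps$ be the value of $\eta$ at a point of $E$. Since $\eta^{-5}$ is $1$-Lipschitz, $\eta=\eps+O(\eps^6)$ within distance $10$ of that point. So $E$ has area $\pi+O(\eps)$, and its boundary has length $2\pi+O(\eps)$ and curvature $1+O(\eps)$. If $\gamma$ parametrizes $\partial E$ by arclength and $\nu$ is the outer normal, then $(\gamma-\nu)'=O(\eps)$, so $\gamma-x_0=\nu+O(\eps)$ for some point $x_0$. It follows that $\partial E$ is a polar graph $r=1+\eps\varphi$ about $x_0$, with $\|\varphi\|_{C^1}\leq C$.

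Let $s$ be the first coordinate of $x_0$. On $B_2$ we have $f(x_0+\cdot)=1+\eps u_1+\eps^2u_2+O(\eps^6)$, and therefore
\begin{align*}
|E|_f&=\pi+\int_{B_1}(\eps u_1+\eps^2u_2)+\int_{\S^1}\Big(\eps\varphi+\eps^2\Big(\frac{\varphi^2}2+\varphi u_1\Big)\Big)+O(\eps^3)\,,\\
P_f(E)&=2\pi+\int_{\S^1}\Big(\eps(u_1+\varphi)+\eps^2\Big(u_2+\frac{\varphi'^2}2+\varphi u_1+\varphi\,\partial_ru_1\Big)\Big)+O(\eps^3)\,.
\end{align*}
Now $|E|_f=\pi$ gives~\eqref{constraint}, and $P_f(E)-|E|_f\leq\pi$ gives~\eqref{secondorder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
We start with the simpler example.

\step{I}{Proof of~{\rm(ii)}.}
Let $g_2=0$, and let $g_1\geq0$ be smooth, $1$-periodic, zero on $[0,1/2]$ and not identically zero. Then
\[
\mu(u_1)=\int_0^{2\pi}g_1(s+\cos\theta)\cos^2\theta\,d\theta
\]
is positive, continuous and periodic in $s$. This contradicts~\eqref{secondorder} for large $M$.

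\step{II}{The density for~{\rm(i)}.}
Let $J_l$ be the Bessel functions and $k$ the first positive zero of $J_1'$. By~\cite[Table~9.5]{AS}, $1.84<k<1.85$ and $J_1(k)>0.58$, and the next zero of $J_1'$ exceeds $5$, so that $J_1'(2k)\neq0$. We use the expansion
\begin{equation}\label{jacobi}
\cos(\psi+\xi\cos\theta)=J_0(\xi)\cos\psi+2\sum_{l\geq1}J_l(\xi)\cos\Big(\psi+\frac{l\pi}2\Big)\cos l\theta\,,
\end{equation}
which gives
\begin{align}\label{muwave}
\int_{B_1}\cos(\psi+\xi z_1)\,dz=\frac{2\pi J_1(\xi)}\xi\cos\psi\,, && \mu\big(\cos(\psi+\xi z_1)\big)=2\pi J_1'(\xi)\cos\psi\,.
\end{align}
Define
\[
q_\pm=J_1(k)^2\Big(1-\frac1{2k^2}\Big)-\sum_{l\geq2}(\pm1)^l\,\frac{k^2J_l'(k)^2}{l^2-1}\,.
\]
Parseval's identity for $\partial_\xi e^{i\xi\cos\theta}$ reads $J_0'^2+2\sum_{l\geq1}J_l'^2=1/2$. Since $J_0'=-J_1$, we get
\begin{equation}\label{qplus}
q_+\geq J_1(k)^2\Big(1-\frac1{2k^2}\Big)-\frac{k^2}6\Big(\frac12-J_1(k)^2\Big)>0.286-0.094=0.192\,.
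\end{equation}
We choose
\begin{align*}
g_1(\tau)=\cos k\tau\,, && g_2(\tau)=-0.19-\frac{q_-}{2J_1'(2k)}\,\cos2k\tau\,.
\end{align*}
The means of $\cos kx_1$ and $\cos2kx_1$ on $\partial B_r$ are $J_0(kr)$ and $J_0(2kr)$. For fixed $M$ they are $O(r^{-1/2})=o(\eta)$ as $r\to\infty$. Hence
\[
\fint_{\partial B_r}f^p=1+p\,\eta^2\Big(\frac{p-1}4-0.19\Big)+o(\eta^2)\,.
\]
For $p=7/4$ we have $(p-1)/4=0.1875$, so this mean is less than $1$ for large $r$.

\step{III}{Non-existence for~{\rm(i)}.}
Suppose that an isoperimetric set of volume $\pi$ exists. Take $s,\eps,\varphi$ from Lemma~\ref{second} and put $\psi=ks$. By~\eqref{muwave},
\begin{align*}
\mu(u_1)=0\,, && \mu(u_2)=-\pi\big(0.19+q_-\cos2\psi\big)\,.
\end{align*}
Write $\varphi=a_0+\sum_{l\geq1}(a_l\cos l\theta+b_l\sin l\theta)$. By~\eqref{constraint} and~\eqref{muwave}, $a_0=-J_1(k)\cos\psi/k+O(\eps)$. By~\eqref{jacobi} and $J_1'(k)=0$, the integral in~\eqref{secondorder} equals
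\[
-\pi a_0^2-2\pi a_0kJ_1(k)\cos\psi+\pi\sum_{l\geq2}\bigg(\frac{l^2-1}2\,(a_l^2+b_l^2)+2a_lkJ_l'(k)\cos\Big(\psi+\frac{l\pi}2\Big)\bigg)\,.
\]
Minimizing each term of the sum, we see that up to an error $O(\eps)$ this is at least
\[
2\pi J_1(k)^2\Big(1-\frac1{2k^2}\Big)\cos^2\psi-2\pi\sum_{l\geq2}\frac{k^2J_l'(k)^2}{l^2-1}\cos^2\Big(\psi+\frac{l\pi}2\Big)=\pi\big(q_++q_-\cos2\psi\big)\,.
\]
So~\eqref{secondorder} implies $\pi(q_+-0.19)\leq C\eps\leq CM^{-1/5}$. For large $M$ this contradicts~\eqref{qplus}.
\end{proof}

\end{document}
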